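\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Dop}{\Delta^{\rm op}}

\begin{document}

\title{Factorizing twists of the Yangian $Y(\ssl_2)$ and\\
  Lagrange's identity for three points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pfeiffer's formula for the factorizing twist
of $Y(\ssl_2)$ on two highest weight evaluation representations of
finite or infinite dimension. Cocommutativity of the twisted coproduct
is reduced to one identity without spectral parameter. That identity
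says that the second divided difference of a monic quadratic
polynomial equals one. The argument uses only the relations of
$\ssl_2$. It also yields the Gauss decomposition of the $R$-matrix,
the two variants of the twist, and the poles of the twist and of its
inverse.
\end{abstract}

\section{Introduction}

A factorizing twist is a change of basis $F$ in a tensor product of
representations after which the coproduct no longer depends on the
order of the factors. Twists go back to Drinfel'd~\cite{Dr}. Maillet
and Sanchez de Santos~\cite{MS} brought them into the Algebraic Bethe
Ansatz by constructing factorizing twists for chains of spin
$\frac12$. Such a twist gives the $R$-matrix in the form
$F_{21}^{-1}F_{12}$.

Terras~\cite{Te} treated finite-dimensional representations of
$Y(\ssl_2)$ of any spin. Pfeiffer~\cite{Pf} proved a formula $F=QU$,
with $U$ triangular and $Q$ a quotient of Gamma functions, for any two
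highest weight evaluation representations. He showed that it
factorizes the universal $R$-matrix of Khoroshkin and
Tolstoy~\cite{KT} up to a scalar. This is the theorem we reprove.

The operator $U$ is easily found by diagonalizing $\Delta D(u)$. The
difficulty is to conjugate the other three generators. In~\cite{Pf},
the operators $\Delta B(u)$ and $\Delta C(u)$ are applied to explicit
eigenvectors, with a normalization inferred from examples. Two
separate calculations lead to two rational identities, each involving
the spectral parameter and three indices, which are left to direct
verification. The quantum determinant then takes care of $\Delta
A(u)$. The sequel~\cite{Pf2} follows the same route. Terras instead
uses Sklyanin's separation of variables~\cite{Sk}. This needs the
operator roots of $\Delta D(u)$, their exchange relations with the
other generators and the quantum determinant, after which the twist is
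recovered from linear equations. The theory of Gelfand--Tsetlin
bases~\cite{Mo,NT} has similar ingredients; see~\cite{Be} for a recent
account.

Later work has put the triangular factor into a wider setting. Gautam,
Toledano Laredo and Wendlandt~\cite{GTW} proved for every semisimple
Lie algebra that it conjugates the standard coproduct to the deformed
Drinfel'd coproduct. It has also been studied through stable envelopes
and weight functions~\cite{BZ,YZ,Ga} and through Theta
series~\cite{Zh}.

In this paper we conjugate only $\Delta D(u)$ and the raising operator
of $\ssl_2$. In each degree, the identity for the raising operator has
four terms. After a common factor is removed, they are the four terms
of Lagrange's identity
\begin{equation}
\label{eq_lagrange}
  \frac{p(w)}{(w-x_1)(w-x_2)}+\frac{p(x_1)}{(x_1-w)(x_1-x_2)}
  +\frac{p(x_2)}{(x_2-w)(x_2-x_1)}=1 .
\end{equation}
This holds for every monic quadratic $p$ and distinct $w,x_1,x_2$, as
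one sees by comparing leading coefficients in the interpolation
formula. In our case $p$ comes from the Casimir element, and its two
linear factors account for $Q$. A symmetry of the twist gives the
lowering operator, and commutators give the rest of the Yangian. We
need no $RTT$ relations, no quantum determinant and no prior knowledge
that an $R$-matrix exists.

Our contribution is this reduction to~\eqref{eq_lagrange}; the
formulas themselves are known. The derivation of $U$ and the use of
the commutant to identify the $R$-matrix follow~\cite{Te}. Generating
a Yangian from its Lie algebra and one further Cartan element is
standard, and Proposition~\ref{prop_raise} is, up to conventions, an
instance of the intertwining property in~\cite{GTW}. Lagrange
interpolation is itself a familiar tool in separation of
variables~\cite{Sk,Te,KL}.

Section~\ref{sect_prep} fixes the notation and states the theorem.
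Sections~\ref{sect_tri} and~\ref{sect_diag} treat $U$ and $Q$ and
prove cocommutativity. Section~\ref{sect_R} draws the consequences for
the $R$-matrix, the variants of the twist and its poles.
Section~\ref{sect_concl} has some closing comments.

\section{Preliminaries}
\label{sect_prep}

\subsection{Factorizing twists in representations}

Suppose that an operator $X=X_{12}$ on $V_1\otimes V_2$ is given for
each pair in some family of representations. We write $X_{21}$ for the
operator of the reversed pair, carried to $V_1\otimes V_2$ by the
flip. In formulas, this exchanges the labels $1$ and $2$ on all
generators and parameters. We call $X$ \emph{symmetric} if
$X_{21}=X_{12}$. Note that $(\Delta a)_{21}=\Dop a$.

\begin{definition}
An invertible operator $F$ is a \emph{factorizing twist} if
$F\,\Delta a\,F^{-1}$ is symmetric for all generators $a$.
Equivalently, $R=F_{21}^{-1}F_{12}$ satisfies
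\begin{equation}
\label{eq_intertwine}
  R\,\Delta a=\Dop a\,R .
\end{equation}
\end{definition}

This is the property established in~\cite{Pf}. The cocycle identity on
three factors is not part of the theorem, there or here.

\subsection{Notation}

Let $[h,e]=e$, $[h,f]=-f$ and $[e,f]=2h$. For $\lambda\in\mathbb C$,
let $V_\lambda$ be any highest weight representation of $\ssl_2$ of
weight $\lambda$. It has a finite or infinite basis of vectors $\ket
k$ proportional to $f^k\ket0$, with $h\ket k=(\lambda-k)\ket k$. The
Casimir element $ef+h(h-1)=fe+h(h+1)$ acts as $\lambda(\lambda+1)$. In
the evaluation representation $V_\lambda(\delta)$, the Yangian acts by
\[
  A(u)=u-\delta+h,\qquad B(u)=f,\qquad C(u)=e,\qquad D(u)=u-\delta-h .
\]
The constant $\eta$ of~\cite{Pf} has been set to $1$ by rescaling $u$
and $\delta$.

We work on $V=V_{\lambda_1}(\delta_1)\otimes V_{\lambda_2}(\delta_2)$
with basis $\ket{\ell,k}=\ket\ell\otimes\ket k$. A subscript $a=1,2$
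names the factor on which an operator acts, and we often omit the
argument $u$. The coproduct is
\begin{equation}
\label{eq_coproduct}
\begin{aligned}
  \Delta A&=A_1A_2+e_1f_2, &\qquad \Delta B&=f_1A_2+D_1f_2,\\
  \Delta C&=A_1e_2+e_1D_2, & \Delta D&=D_1D_2+f_1e_2 .
\end{aligned}
\end{equation}
We put $\Delta e=e_1+e_2$, $\Delta f=f_1+f_2$ and
\begin{gather*}
  x_a=\delta_a+h_a,\qquad \alpha_a=\delta_a+\lambda_a,\qquad
  \beta_a=\delta_a-\lambda_a,\qquad p_a(t)=(t-\beta_a)(t-\alpha_a-1),\\
  z=\delta_1-\delta_2,\qquad y=x_1-x_2,\qquad N=f_1e_2 .
\end{gather*}
Thus $D_a=u-x_a$. Operators on different factors commute, and the
relations of $\ssl_2$ with the value of the Casimir element read
\begin{equation}
\label{eq_relations}
\begin{aligned}
  e_ax_a&=(x_a-1)e_a, &\qquad e_af_a&=-p_a(x_a),\\
  f_ax_a&=(x_a+1)f_a, & f_ae_a&=-p_a(x_a+1).
\end{aligned}
\end{equation}

Except when we discuss poles, we assume that $z$ is \emph{generic}:
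$z\pm\lambda_1\pm\lambda_2\notin\mathbb Z$ for all choices of signs.
The functions of $x_1,x_2$ below are then well-defined diagonal
operators.

\subsection{The theorem}

With $(t)_n=t(t+1)\cdots(t+n-1)$, define $F=QU$ by
\begin{equation}
\label{eq_twist}
  U=\sum_{n\ge0}U_n,\qquad U_n=\frac1{n!\,(y+1)_n}\,N^n,\qquad
  Q=\frac{\Gamma(x_1-\alpha_2)\,\Gamma(\beta_1-x_2)}
         {\Gamma(x_1-x_2)\,\Gamma(\beta_1-\alpha_2)} .
\end{equation}
The sum is finite on each vector, and $F$ fixes $\ket{0,0}$. The
eigenvalue of $Q$ on $\ket{\ell,k}$ is
$(z-\lambda_1-\lambda_2)_k/(z+\lambda_1-\lambda_2-\ell)_k$. Hence all
matrix elements of $F$ are rational in $z$, and identities proved for
generic $z$ are identities of rational functions.

\begin{theorem}[Pfeiffer]
\label{thm_main}
Let $\lambda_1,\lambda_2\in\mathbb C$.
\begin{enumerate}
\item The operator $F$ is invertible, and
\begin{equation}
\label{eq_inverse}
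  U^{-1}=\sum_{n\ge0}N^n\,\frac1{n!\,(1-y)_n} .
\end{equation}
\item It is a factorizing twist. With sums over $(a,b)=(1,2),(2,1)$,
\begin{equation}
\label{eq_twisted}
\begin{gathered}
  F\,\Delta D\,F^{-1}=D_1D_2,\\
  F\,\Delta B\,F^{-1}=\sum f_aD_b\,\frac{x_a-\beta_b}{x_a-x_b},\qquad
  F\,\Delta C\,F^{-1}=\sum e_aD_b\,\frac{x_a-\alpha_b}{x_a-x_b}.
\end{gathered}
\end{equation}
\item The product $F_{21}^{-1}F_{12}$ is the only solution
  of~\eqref{eq_intertwine} that fixes $\ket{0,0}$. If $R_+R_0R_-$ is
  the Gauss decomposition of the universal $R$-matrix of~\cite{KT} on
  $V$, and $\chi$ is its eigenvalue on $\ket{0,0}$, then
\begin{equation}
\label{eq_gauss}
  R_+=U_{21}^{-1},\qquad R_0/\chi=Q_{21}^{-1}Q_{12},\qquad R_-=U_{12}.
\end{equation}
\item Let both factors be finite-dimensional and non-trivial. The
  poles of $F$ are the points $z=\lambda_1+\lambda_2-j$ with integer
  $j$, $0<j<2\lambda_1+2\lambda_2$. The poles of $F^{-1}$ are those
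  with $0\le j<\min\{2\lambda_1,2\lambda_2\}$.
\end{enumerate}
\end{theorem}

\section{The triangular part of the twist}
\label{sect_tri}

\subsection{Diagonalizing $\Delta D(u)$}

\begin{lemma}
\label{lem_simple}
An operator that commutes with $D_1(u)D_2(u)$ for all $u$ is diagonal.
\end{lemma}

\begin{proof}
The eigenvalues $(u-\alpha_1+\ell)(u-\alpha_2+k)$ are distinct
polynomials, since $\alpha_1-\alpha_2\notin\mathbb Z$.
\end{proof}

\begin{proposition}
\label{prop_D}
The inverse of $U$ is given by~\eqref{eq_inverse}, and
$U\,\Delta D\,U^{-1}=D_1D_2$.
\end{proposition}

\begin{proof}
Let $W=\sum W_n$ be the series in~\eqref{eq_inverse}.
By~\eqref{eq_relations},
\[
  [D_1D_2,N^n]=n(y+n)\,N^n=N^n\,n(y-n).
\]
So $[D_1D_2,U_n]=U_{n-1}N$ and $[W_n,D_1D_2]=NW_{n-1}$ for $n\ge1$.
Summation gives $D_1D_2\,U=U\,\Delta D$ and $W D_1D_2=\Delta D\;W$. By
Lemma~\ref{lem_simple}, $UW$ is diagonal. On each of the
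finite-dimensional weight spaces of $V$, both $U$ and $W$ are lower
triangular with unit diagonal. Hence $W=U^{-1}$.
\end{proof}

\subsection{Conjugating the raising operator}

The following is the main step.

\begin{proposition}
\label{prop_raise}
We have
\begin{equation}
\label{eq_raise}
  U\,\Delta e\,U^{-1}=e_1+\frac{p_1(x_2)}{y(y+1)}\,e_2 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $n\ge0$. Using~\eqref{eq_relations} and $[N,e_2]=0$, move all
functions of $x_1,x_2$ to the left:
\begin{alignat*}{2}
  -U_{n+1}\,e_1
   &=\frac{p_1(x_1+n+1)}{(n+1)!\,(y+1)_{n+1}}\,N^ne_2
  &&=\frac{p_1(x_1+n+1)}{(n+1)(y+n+1)}\,U_ne_2,\\
  e_1\,U_{n+1}
   &=\frac{-p_1(x_1)}{(n+1)!\,(y)_{n+1}}\,N^ne_2
  &&=\frac{-p_1(x_1)}{(n+1)\,y}\,U_ne_2,\\
  \frac{p_1(x_2)}{y(y+1)}\,e_2\,U_n
   &=\frac{p_1(x_2)}{n!\,(y)_{n+2}}\,N^ne_2
  &&=\frac{p_1(x_2)}{(y+n+1)\,y}\,U_ne_2 .
\end{alignat*}
Put $w=x_1+n+1$, so that $w-x_1=n+1$ and $w-x_2=y+n+1$. The three
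fractions in the last column are those of~\eqref{eq_lagrange}, and so
their sum is $1$. This means that
\[
  U_{n+1}e_1+U_ne_2=e_1U_{n+1}+\frac{p_1(x_2)}{y(y+1)}\,e_2U_n .
\]
Sum over $n\ge0$ and add $U_0e_1=e_1U_0$.
\end{proof}

\section{The diagonal part of the twist}
\label{sect_diag}

\subsection{The twisted action of $\ssl_2$}

The coefficient of $e_2$ in~\eqref{eq_raise} is a product of two
linear fractions,
\begin{equation}
\label{eq_twofactors}
  \frac{p_1(x_2)}{y(y+1)}
  =\frac{\beta_1-x_2}{y}\cdot\frac{\alpha_1-x_2+1}{y+1},
\end{equation}
while $e_1$ has none. The role of $Q$ is to leave one fraction with
each term. Indeed, $\Gamma(t+1)=t\,\Gamma(t)$ gives
\begin{equation}
\label{eq_Qconj}
  Qe_1Q^{-1}=e_1\,\frac{x_1-\alpha_2}{y},\qquad
  Qe_2Q^{-1}=\frac{y}{\beta_1-x_2}\,e_2 .
\end{equation}

\begin{proposition}
\label{prop_ef}
The twisted raising and lowering operators are symmetric:
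\begin{equation}
\label{eq_ef}
  F\,\Delta e\,F^{-1}=\sum e_a\,\frac{x_a-\alpha_b}{x_a-x_b},\qquad
  F\,\Delta f\,F^{-1}=\sum f_a\,\frac{x_a-\beta_b}{x_a-x_b}.
\end{equation}
\end{proposition}

\begin{proof}
Conjugate~\eqref{eq_raise} by $Q$. By~\eqref{eq_Qconj}, $e_1$ becomes
the term $a=1$ of the first formula, and the first fraction
in~\eqref{eq_twofactors} cancels. What remains is the term $a=2$:
\[
  \frac{\alpha_1-x_2+1}{y+1}\,e_2=e_2\,\frac{x_2-\alpha_1}{x_2-x_1}.
\]

For the second formula, consider the substitution
\begin{equation}
\label{eq_mirror}
  e_1\leftrightarrow f_2,\quad f_1\leftrightarrow e_2,\quad
  x_1\leftrightarrow-x_2,\quad \alpha_1\leftrightarrow-\beta_2,\quad
  \beta_1\leftrightarrow-\alpha_2,
\end{equation}
which keeps the order of products. It exchanges $p_1(x_1)$ with
$p_2(x_2+1)$ and $p_1(x_1+1)$ with $p_2(x_2)$, so it permutes the
relations~\eqref{eq_relations}. It fixes $y$, $N$ and $Q$, and hence
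$U$ and $F$. The proof of the first formula, including
Proposition~\ref{prop_raise}, used no operator relations
except~\eqref{eq_relations} and the commutativity of the two factors.
The substitution therefore turns it, line by line, into a proof of the
second formula.
\end{proof}

\subsection{Cocommutativity}

\begin{corollary}
\label{cor_cocomm}
The operator $F$ is a factorizing twist and
satisfies~\eqref{eq_twisted}.
\end{corollary}

\begin{proof}
From~\eqref{eq_coproduct} and $A_a=D_a+2h_a$ we obtain
\begin{equation}
\label{eq_commutators}
\begin{aligned}
  {}[\Delta e,\Delta D]&=e_1D_2+(D_1+2h_1)e_2=\Delta C,\\
  {}[\Delta D,\Delta f]&=f_1(D_2+2h_2)+D_1f_2=\Delta B,\\
  {}[\Delta e,\Delta B]&=2h_1A_2+2D_1h_2+e_1f_2-f_1e_2=\Delta A-\Delta D .
\end{aligned}
\end{equation}
Since $Q$ is diagonal, Proposition~\ref{prop_D} gives
$F\,\Delta D\,F^{-1}=D_1D_2$. Thus $F$ makes $\Delta D$, $\Delta e$
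and $\Delta f$ symmetric. By~\eqref{eq_commutators}, it does the same
for $\Delta A$, $\Delta B$ and $\Delta C$. The remaining formulas
in~\eqref{eq_twisted} follow from~\eqref{eq_ef}, because
$[e_a,D_1D_2]=e_aD_b$ and $[D_1D_2,f_a]=f_aD_b$.
\end{proof}

Parts 1 and 2 of Theorem~\ref{thm_main} are now proved.

\section{The $R$-matrix of the Yangian $Y(\ssl_2)$}
\label{sect_R}

\subsection{The factorization}

By Corollary~\ref{cor_cocomm}, $F_{21}^{-1}F_{12}$
solves~\eqref{eq_intertwine}, and it fixes $\ket{0,0}$. Let $R$ be any
operator with these two properties. Then $F_{21}RF_{12}^{-1}$ commutes
with the operators~\eqref{eq_twisted}, so it is diagonal by
Lemma~\ref{lem_simple}. The twisted $\Delta B$ has non-zero matrix
elements from $\ket{\ell,k}$ to $\ket{\ell+1,k}$ and to
$\ket{\ell,k+1}$, whenever these vectors exist. All diagonal entries
of $F_{21}RF_{12}^{-1}$ therefore equal the one at $\ket{0,0}$, which
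is $1$. Hence
\[
  R=F_{21}^{-1}F_{12}=U_{21}^{-1}\,\bigl(Q_{21}^{-1}Q_{12}\bigr)\,U_{12}.
\]

\subsection{The Gauss decomposition}

We now compare these factors with formulas (6.6), (6.7) and (6.13)
of~\cite{KT}, as transcribed in~\cite[Section~5.1]{Pf}. They are used
for this comparison only. In our notation they read
\begin{gather*}
  R_+=\sum_{n\ge0}(e_1f_2)^n\frac1{n!\,(y+1)_n},\qquad
  R_-=\sum_{n\ge0}\frac1{n!\,(y+1)_n}(f_1e_2)^n,\\
  R_0=\kappa\;\frac{G(x_1-\alpha_2)\,G(\beta_1-x_2)}{G(y)}\cdot
      \frac{G(x_1-\beta_2+1)\,G(\alpha_1-x_2+1)}{G(y+1)},
\end{gather*}
where $G(t)=\Gamma(\frac t2)\Gamma(\frac{t+1}2)$ and $\kappa$ is a
non-zero scalar.

The series $R_-$ is $U_{12}$, and $R_+$ is~\eqref{eq_inverse} with the
labels exchanged. In $R_0$, insert the duplication formula
$G(t)=2^{1-t}\sqrt\pi\,\Gamma(t)$. In each fraction the powers of $2$
combine to a scalar, so the first fraction is a multiple of $Q_{12}$.
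The second is a multiple of
\[
  Q_{21}^{-1}=\frac{\Gamma(-y)\,\Gamma(\beta_2-\alpha_1)}
                   {\Gamma(\beta_2-x_1)\,\Gamma(x_2-\alpha_1)}
\]
by the reflection formula $\Gamma(t+1)\Gamma(-t)=-\pi/\sin\pi t$. Here
the three sines depend on $\ket{\ell,k}$ only through the signs
$(-1)^\ell$, $(-1)^k$ and $(-1)^{k-\ell}$, whose product is $1$. Thus
$R_0$ is a multiple of $Q_{21}^{-1}Q_{12}$, and evaluation on
$\ket{0,0}$ shows that the scalar is $\chi$. This
proves~\eqref{eq_gauss} and completes part~3.

\subsection{Discrete symmetries}

The two further twists of~\cite{Pf} follow from the formulas we
already have. Both fix $\ket{0,0}$, so by part~3 both factorize the
same $R$-matrix as $F$.

\begin{corollary}
\begin{enumerate}
\item The operator $\widehat F=Q_{21}^{-1}U$ is a factorizing twist.
  It takes $\Delta D$, $\Delta B$ and $\Delta C$ to
\[
  D_1D_2,\qquad \sum\frac{x_a-\alpha_b}{x_a-x_b}\,f_aD_b,\qquad
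  \sum\frac{x_a-\beta_b}{x_a-x_b}\,e_aD_b .
\]
\item The operator $\widetilde F=F_{21}|_{z\mapsto-z}$ is a
  factorizing twist. It takes $\Delta A$, $\Delta B$ and $\Delta C$ to
\[
  A_1A_2,\qquad
  \sum f_aA_b\,\frac{\delta_b-\delta_a+h_a+\lambda_b}{\delta_b-\delta_a+h_a-h_b},\qquad
  \sum e_aA_b\,\frac{\delta_b-\delta_a+h_a-\lambda_b}{\delta_b-\delta_a+h_a-h_b}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\widehat F=SF$, where $S=Q_{21}^{-1}Q_{12}^{-1}$ is diagonal,
symmetric and fixed by~\eqref{eq_mirror}. So $\widehat F$ is
factorizing. By~\eqref{eq_Qconj} and its version with the labels
exchanged, $S$ conjugates $e_1(x_1-\alpha_2)/y$ to
$\bigl((x_1-\beta_2)/y\bigr)e_1$. The two symmetries of $S$ give the
images of the other three terms in~\eqref{eq_ef}, and we conclude
by~\eqref{eq_commutators}.

For $\widetilde F$, exchange the labels in part~2 of the theorem and
change the signs of $u,\delta_1,\delta_2$. This replaces $D_a$ by
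$-A_b$ and $(\Delta A,\Delta B,\Delta C,\Delta D)$ by
$(\Delta D,-\Delta B,-\Delta C,\Delta A)$.
\end{proof}

\subsection{Existence of the twist in finite-dimensional representations}

It remains to prove part~4. Put $s=z-\lambda_1-\lambda_2$, and label
$\ket{\ell,k}$ by $(m,k)$ with $m=2\lambda_1-\ell$. Then $0\le
m\le2\lambda_1$ and $0\le k\le2\lambda_2$. On this vector,
\[
  y=s+m+k,\qquad Q=\frac{(s)_m(s)_k}{(s)_{m+k}} .
\]
The operator $N$ lowers $m$ and $k$ by one. Its coefficient does not
depend on $s$ and vanishes exactly when $mk=0$. Up to non-zero
constants, the non-zero matrix elements are therefore
\begin{alignat*}{2}
  F&:\ (m+n,k+n)\to(m,k), &\qquad&
    \frac{(s)_m(s)_k}{(s)_{m+k}\,(s+m+k+1)_n},\\
  F^{-1}&:\ (m,k)\to(m-n,k-n), &&
    \frac{(s)_{m+k-n}}{(s)_m(s)_k},
\end{alignat*}
where $n\ge0$ and all labels lie in the above range.

In the first line, each factor of the denominator is $s+j$ with $0\le
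j<2\lambda_1+2\lambda_2$, and the factor $s$ cancels whenever it
occurs. For $n=1$ the factor with $j=m+k+1$ does not cancel, and this
$j$ takes every value from $1$ to $2\lambda_1+2\lambda_2-1$. This
gives the poles of $F$.

In the second line $n\le\min\{m,k\}$. So the numerator is divisible by
$(s)_{\max\{m,k\}}$, and equals it for the largest $n$. The poles of
$F^{-1}$ are thus the zeros of $(s)_{\min\{2\lambda_1,2\lambda_2\}}$.
This completes the proof of Theorem~\ref{thm_main}. \qed

\begin{remark}
\begin{enumerate}
\item By Tarasov's criterion (see~\cite{CP}), a finite-dimensional $V$
  is reducible exactly when $\pm z=\lambda_1+\lambda_2-j$ for an
  integer $0\le j<\min\{2\lambda_1,2\lambda_2\}$. So $F^{-1}$ is
  regular whenever $V$ is irreducible. The twist itself need not be,
  as $\lambda_1=\lambda_2>0$, $z=0$ shows.
\item If one factor is the trivial representation, then $F=1$.
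\end{enumerate}
\end{remark}

\section{Conclusion and outlook}
\label{sect_concl}

The twist is governed by the quadratic polynomial $p_1$ that expresses
$e_1f_1$ through the weight. Its degree and leading coefficient give
Proposition~\ref{prop_raise}, and its factorization gives the Gamma
functions in $Q$. The spectral parameter returns only at the end,
through commutators with $D_1D_2$.

We have treated two evaluation representations, which is the setting
of~\cite{Pf}. Longer chains~\cite{Te} and Lie algebras of higher
rank~\cite{GTW} lie outside the present argument. It would be
interesting to know whether the trigonometric identities
of~\cite{Pf2} reduce in the same way to one three-point identity.

\end{document}
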